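# Energy Dependence of Colour-Singlet $J/\psi$ and $\Upsilon$ Hadroproduction: Complete Leading-Logarithmic Analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We resum the leading high-energy logarithms of the $P_T$-integrated hadroproduction cross section of a colour-singlet ${}^3S_1$ quarkonium of mass $M$. At next-to-leading order (NLO), this cross section is known to turn negative. We compute the impact factor for $g^*g^*\to{}^3S_1^{[1]}+g$, with both gluons off shell, as a convergent double series with closed-form coefficients. Within high-energy factorisation, it fixes the leading logarithm at every order in $\alpha_s$ and in every partonic channel. We then prove three results. First, the leading $\alpha_s^5$ term of the $gg$ channel is positive for any factorisation scale $\mu_F$. Second, the resummed $gg$ series is non-negative at all energies if and only if $\mu_F\le\hat\mu_F=0.7706\ldots M$, with $\hat\mu_F$ known exactly. Third, for any $\mu_F$, the doubly logarithmic resummation makes every channel positive at large enough energy.

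## 1 Introduction

Most of the $J/\psi$ and $\Upsilon$ produced in hadron collisions have a small $P_T$. Their $P_T$-integrated yields are the baseline for nuclear studies and a potential probe of the gluon density at low scales. Both uses require a hard part with a sensible energy dependence.

Feng, Lansberg and Wang [1] found that the one-loop hard part fails this test. In particular, the $\alpha_s^4$ cross section for $J/\psi$ in the colour-singlet model (CSM) becomes negative below LHC energies at their default scales. Having no analytical results for the spin triplet, they could only conjecture the structure of this effect. They called for a next-to-next-to-leading-order (NNLO) computation or a resummation of initial-state radiation.

Related processes are now better understood. For $\eta_{c,b}$, where the instability had been noticed earlier [2], Lansberg and Ozcelik [3] traced it to an over-subtraction of collinear divergences. They proposed the scale $\hat\mu_F$ at which the NLO partonic cross section vanishes at high energy. This prescription was applied to $J/\psi$ photoproduction in [4]. Lansberg, Nefedov and Ozcelik then resummed the high-energy logarithms for states produced by a $2\to1$ fusion [5], and for ${}^3S_1$ photoproduction [6]. More recently, $\eta_{c,b}$ production has reached NNLO [7], and NLO impact factors have been obtained for the ${}^1S_0^{[1,8]}$ and ${}^3S_1^{[8]}$ states [8].

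To our knowledge, the resummation has not been carried out for ${}^3S_1^{[1]}$ hadroproduction. The closest work is [6], where only one gluon is off shell, the NLO limit is analytical and the NNLO term is numerical. Hadroproduction requires a $2\to2$ process with two off-shell gluons. Its squared amplitude is known [9], in a lengthy form used for numerical integration.

Here we integrate this process analytically, as was done for open heavy flavours in [10]. The result, Eq. (13), has positive coefficients. This lets us determine the sign of the whole resummed series.

In section 2 we derive the impact factor, and in section 3 we bound its coefficients. Section 4 gives the NLO and NNLO terms. Section 5 treats the resummed cross section, and section 6 gathers our conclusions.

## 2 A full leading-logarithmic computation

### 2.1 Generalities

We work at leading order in the heavy-quark velocity, with $M=2m_Q$, and set $M=1$ unless it is displayed. The hard process is
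$$g^*(k_1)+g^*(k_2)\to Q\bar Q[{}^3S_1^{[1]}](P)+g(k).$$
Here $k_i=p_i+k_{iT}$, with $p_i$ along the beams, $t_i=-k_i^2$ and $\nu=2p_1\cdot p_2$. The polarisation vectors are $\epsilon_i=k_{iT}/\sqrt{t_i}$.

Let $\sigma^*$ be its cross section with flux factor $2\nu$, and let $\langle\cdot\rangle_\phi$ be the average over the azimuths of the $k_{iT}$. We define
$$\sigma_0F(t_1,t_2)=\Big\langle\int\frac{d\nu}{\nu}\,\sigma^*\Big\rangle_\phi,\qquad \sigma_0=\frac{5\pi\alpha_s^3|R(0)|^2}{9M^5},$$
$$h(\gamma_1,\gamma_2)=\gamma_1\gamma_2\int_0^\infty dt_1dt_2\;t_1^{\gamma_1-1}t_2^{\gamma_2-1}F(t_1,t_2).\tag{1}$$
We also set $h_0=h(0,0)$, $\bar\alpha=\alpha_sC_A/\pi$, $L=\ln(M^2/\mu_F^2)$ and
$$\Omega_1(\gamma)=h(\gamma,0)\,e^{\gamma L},\qquad\Omega_2(\gamma)=h(\gamma,\gamma)\,e^{2\gamma L}.$$

We take high-energy factorisation [11] as an input, in the form used in [5]. It states that the leading-logarithmic (LL) terms $(\bar\alpha/N)^n$ of the moments $\int(d\hat s/\hat s)(M^2/\hat s)^N\hat\sigma_{ij}$ are
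$$\begin{aligned}\hat\sigma_{gg}(N)&=\sigma_0\,\mathcal R^2\Omega_2,\\ \hat\sigma_{qg}(N)&=\sigma_0\,(C_F/C_A)\,(\mathcal R^2\Omega_2-\mathcal R\,\Omega_1),\\ \hat\sigma_{qq}(N)&=\sigma_0\,(C_F/C_A)^2\,(\mathcal R^2\Omega_2-2\mathcal R\,\Omega_1+h_0),\end{aligned}\tag{2}$$
where $q$ is any light quark or antiquark. These are evaluated at the perturbative root $\gamma=\gamma_N$ of
$$\frac1\gamma+2\sum_{l\ge1}\zeta_{2l+1}\gamma^{2l}=\frac N{\bar\alpha}.\tag{3}$$
One has $\mathcal R=1+O(\gamma^3)$ in the $\overline{\rm MS}$ scheme and $\mathcal R=1$ in the $Q_0$ scheme [12].

The doubly logarithmic approximation (DLA) sets $\gamma=\bar\alpha/N$ and $\mathcal R=1$. It agrees with the LL series up to NNLO, and it is the version used with fixed-order parton densities [5,6].

### 2.2 The off-shell amplitude

By charge conjugation, only the six graphs with three gluons on the quark line contribute, with a common colour factor $d^{abc}$. Put $k_3=-k$ and
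$$c_i=\epsilon_i\cdot(P-k_i),\qquad d_i=2k_i\cdot(P-k_i).$$
Define the linear maps
$$f_iv=k_i(\epsilon_i\cdot v)-\epsilon_i(k_i\cdot v),\qquad\Theta_{13}=f_1f_3+f_3f_1-\tfrac12{\rm tr}(f_1f_3).$$

With $\not f_i=\frac12[\not k_i,\not\epsilon_i]$, the Dirac equation reduces the graph ordered as $(1,2,3)$ to a constant times
$$\bar u\,(c_1+\not f_1)\not\epsilon_2\,(c_3-\not f_3)\,v\,/(d_1d_3).$$
We add the reversed graph and use $[\not f,\not v]=2\gamma\cdot(fv)$. The numerator becomes $2\bar u\gamma_\mu v$ contracted with $(c_1c_3+c_3f_1+c_1f_3+\Theta_{13})\epsilon_2$.

Next, one has
$$\sum_{\rm cyc}\Big[\tfrac12d_2(c_1c_3+c_3f_1+c_1f_3)\epsilon_2+c_2\Theta_{13}k_2\Big]=\Lambda P .$$
Indeed, on expanding, the coefficient of each $\epsilon_i$ cancels, and that of each $k_i$ is
$$\Lambda=\sum_{\rm cyc}c_3(\epsilon_1\cdot\epsilon_2)(k_1\cdot k_2)+(\epsilon_1\cdot k_2)(\epsilon_2\cdot k_3)(\epsilon_3\cdot k_1)+(\epsilon_2\cdot k_1)(\epsilon_3\cdot k_2)(\epsilon_1\cdot k_3).$$
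The current $\bar u\gamma_\mu v$ is proportional to the quarkonium polarisation $e^*_\mu$, and $e^*\cdot P=0$. For arbitrary virtualities, we thus obtain
$$\mathcal M\propto\frac{e^*\cdot V}{d_1d_2d_3},\qquad V=\sum_{\rm cyc}\Theta_{13}f_2\,(k_1+k_3).\tag{4}$$
Forms with this common denominator are familiar from orthoquarkonium decays [13].

We now represent vectors by matrices, with complex transverse momenta $\kappa_i$:
$$k_1=\begin{pmatrix}k_1^+&\bar\kappa_1\\ \kappa_1&0\end{pmatrix},\qquad k_2=\begin{pmatrix}0&\bar\kappa_2\\ \kappa_2&k_2^-\end{pmatrix},\qquad k=\lambda\lambda^\dagger,\qquad\nu=k_1^+k_2^- .$$
Then $f_iv\propto A_iv+vB_i$ and $\Theta_{13}v\propto A_1vB_3+A_3vB_1$. In terms of the matrix units $E_{ab}$,
$$A_1=B_1^\dagger=\bar\kappa_1E_{12},\qquad A_2=B_2^\dagger=\kappa_2E_{21},\qquad A_3=\lambda\,(\lambda_2,-\lambda_1),\qquad B_3=0 .$$
The omitted factors multiply to a constant times $\nu/\sqrt{t_1t_2}$. We have fixed the helicity of the outgoing gluon; the other helicity gives the complex conjugate.

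Collecting the terms of Eq. (4) which act on $k_1$, $k_2$ and $k_3$, we find, up to a phase, $V\propto\nu W$ with $W=U_1+U_2+U_3$ and
$$U_1=\begin{pmatrix}\lambda_1(\chi_1-\omega_2\bar\kappa_1\lambda_1)&\omega_1\lambda_2\chi_1\\ \lambda_2\chi_1&0\end{pmatrix},\qquad U_2=-\begin{pmatrix}0&\lambda_1\chi_2\\ \omega_2\lambda_1\chi_2&\lambda_2(\chi_2-\omega_1\kappa_2\lambda_2)\end{pmatrix},$$
$$U_3=\lambda\,\big(\omega_2\lambda_1^2\bar\lambda_2,\;-\omega_1\lambda_2^2\bar\lambda_1\big).\tag{5}$$
Here $\omega_1=\bar\kappa_1/\kappa_1$, $\omega_2=\kappa_2/\bar\kappa_2$, $\chi_1=k_1^+\lambda_2-\kappa_1\lambda_1$ and $\chi_2=k_2^-\lambda_1-\bar\kappa_2\lambda_2$.

Let $(X,Y)=X_{12}\bar Y_{12}+X_{21}\bar Y_{21}-X_{11}\bar Y_{22}-X_{22}\bar Y_{11}$. The polarisation sum gives
$$\overline{|\mathcal M|^2}=16\pi\sigma_0M^6\frac{\nu^2\mathcal N}{(d_1d_2d_3)^2},\qquad\mathcal N=(W,W)+\frac{2|P\cdot W|^2}{M^2}.\tag{6}$$
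From Eq. (5), $P\cdot W=\kappa_2\lambda_1\chi_2-\bar\kappa_1\lambda_2\chi_1$, so that
$$2|P\cdot W|^2=t_1(U_1,U_1)+t_2(U_2,U_2)-4I,\qquad I={\rm Re}\,(\bar\kappa_1\bar\kappa_2\bar\lambda_1\lambda_2\chi_1\bar\chi_2).\tag{7}$$

The constant in Eq. (6) is fixed by the Born cross section [14], since on shell
$$\langle\nu^2\mathcal N\rangle_\phi=\hat s^2(\hat s-M^2)^2+\hat t^2(\hat t-M^2)^2+\hat u^2(\hat u-M^2)^2 .$$
As an off-shell check, take $t_2\to0$ and average over $\omega_2$. Then $M^2\nu^2\mathcal N/2$ should equal the square bracket in Eq. (17) of [6]. At $(M^2,t_1,\bar s,\bar u,\mathbf q_{T1}\cdot\mathbf p_T)=(1,1,3,-1,0)$ both give $112$, and at $(3,1,15,-5,-1)$ both give $98304$.

### 2.3 Phase-space integration

Let $C=2k_1\cdot k_2$, $a=2k\cdot k_2$, $b=2k\cdot k_1$, $\Delta=M^2+t_1+t_2$ and $d\Pi=(2/\pi)\,d^4k\,\delta_+(k^2)$. Then
$$F=M^6\int_\Delta^\infty dC\,\Big\langle\int d\Pi\;\frac{\delta(C-\Delta-a-b)\;\mathcal N}{(\Delta+a)^2(\Delta+b)^2(a+b)^2}\Big\rangle_\phi ,$$
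where the average is now at fixed $C$.

We rescale all momenta so that $\Delta=1$. Then $t_i$ becomes $\tau_i=t_i/\Delta$, and $M^2$ becomes $\tau_0=1-\tau_1-\tau_2$. With $z=1/C$, the $\delta$ function allows us to write
$$\frac1{(d_1d_2d_3)^2}=\frac{(1-z)^2}{(a+zb)^2(a+b/z)^2}.$$

The numerator is a sum of terms $\mathcal N_l$ of degree $l=2,3,4$ in $k$. We multiply $\mathcal N_l$ by $[(C-1)/(a+b)]^{l-2}=1$ and combine its $l+2$ denominators with Feynman parameters. We use the notation
$$\{\varphi\}_p=\int_{s_i\ge0}d^ps\;\delta\Big(1-\sum s_i\Big)\varphi(x),\qquad x=\sum_{i\le p}s_i\xi_i,\qquad\xi=(z,z,1/z,1/z,1,1).$$
The combined denominator is $a+xb=2k\cdot Q$, where $Q=xk_1+k_2$ is timelike. The integral over the scale of $k$ against the $\delta$ function gives $1/(C-1)$. We restore a scale integral through $(l+1)!/(2k\cdot Q)^{l+2}=\int_0^\infty ds\,s^{l+1}e^{-2sk\cdot Q}$. This yields
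$$F=\tau_0^3\sum_{l=2}^4\int_0^1dz\,\Big(\frac{1-z}z\Big)^{l-1}\big\{\mathcal E[\mathcal N_l]\big\}_{l+2},\qquad\mathcal E[X]=\Big\langle\int d\Pi\,Xe^{-2k\cdot Q}\Big\rangle_\phi.\tag{8}$$

The integral $\mathcal E$ is Gaussian in the spinor $\lambda$, and it is evaluated in Appendix A. The second column below gives it at $x=1$, with $S=\tau_1+\tau_2$, $T=\tau_1\tau_2$ and $D=C-S$.

If $X$ has degree $i$ in $k_1$, its value at any $x$ follows from $\tau_1\to x^2\tau_1$, $C\to xC$ and a division by $x^i$. The third column is the resulting coefficient of $\binom rm\tau_1^m\tau_2^n$. From here on,
$$r=m+n,\qquad j=m-n .$$

| $X$ | $\mathcal E[X]$ at $x=1$ | Coefficient at any $x$ |
|---|---|---|
| $(U_1,U_1)$ | $2[(C-\tau_1)(2C-\tau_1)+T]/D^3$ | $2(r+2)(n+1)z^{r+1}x^{j-3}$ |
| $(U_2,U_2)$ | $2[(C-\tau_2)(2C-\tau_2)+T]/D^3$ | $2(r+2)(m+1)z^{r+1}x^{j-1}$ |
| $(U_1,U_2)$ | $C/D^2$ | $(r+1)z^{r+1}x^{j-2}$ |
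| $I/T$ | $(C+S)/D^3$ | $(r+1)^2z^{r+2}x^{j-2}$ |
| $(U_1,U_3)$ | $-2(C-2\tau_1)/D^3$ | $(r+1)(j-2)z^{r+2}x^{j-3}$ |
| $(U_2,U_3)$ | $-2(C-2\tau_2)/D^3$ | $-(r+1)(j+2)z^{r+2}x^{j-2}$ |
| $(U_3,U_3)$ | $8(C^2+4CS+S^2+48T)/D^5$ | $2(r+1)(r+2)[(r+1)(r+2)+8mn]z^{r+3}x^{j-3}$ |

Put $y_1=zx$ and $y_2=z/x$, both in $(0,1)$. Since $Q^2=xC(1-y_1\tau_1-y_2\tau_2)$, these series converge geometrically and can be integrated term by term.

The cubic terms reduce to quadratic ones. By the Hermite–Genocchi formula, $\{\Psi^{(p-1)}\}_p$ is the divided difference of $\Psi$ at $\xi_1,\dots,\xi_p$. For $\Psi'''=x^{j-2}$, the factor $1-x$ removes the node $\xi_5=1$, and
$$\{(j-2)x^{j-3}-(j+2)x^{j-2}\}_5=\big\{[(1-x)\Psi]''''\big\}_5=-\{x^{j-2}\}_4 .$$
The two cubic rows therefore just multiply the $(U_1,U_2)$ contribution by $1-(1-z)=z$.

Only two families of integrals remain:
$$Z_{m,n}=2\int_0^1dz\,z^{r-1}(1-z)\{x^{j-2}\}_4,\qquad K_{m,n}=\int_0^1dz\,z^r(1-z)^3\{x^{j-3}\}_6 .\tag{9}$$
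The weight of $x$ in $\{\cdot\}_4$ is $(x-z)(1/z-x)/(1/z-z)^3$. With $\bar y_i=1-y_i$ and $z=\sqrt{y_1y_2}$, this gives
$$Z_{m,n}=\int_0^1dy_1dy_2\;\rho\;y_1^my_2^n,\qquad\rho=\frac{\bar y_1\bar y_2\,(1-z)}{(1-z^2)^3}.\tag{10}$$
Appendix B expresses both families in harmonic numbers. They are symmetric in $m$ and $n$.

### 2.4 The impact factor

Inserting the table and Eq. (7) into Eq. (8), we get
$$\begin{aligned}F=\tau_0^2\sum_{m,n\ge0}\binom rm\tau_1^m\tau_2^n\Big[&(r+2)\big[(1-\tau_2)(n+1)Z_{m,n+1}+(1-\tau_1)(m+1)Z_{m+1,n}\big]\\&+(r+1)\big[\tau_0-2(r+1)\tau_1\tau_2\big]Z_{m+1,n+1}+\tau_0(r+1)(r+2)\,w_{mn}\Big],\end{aligned}$$
with $w_{mn}$ given below. In the $Z$ terms, we absorb the explicit $\tau_i$ by shifting the indices. The result is
$$F=\sum_{m,n\ge0}\frac{(r+1)!}{m!\,n!}\,\tau_1^m\tau_2^n\,\big[\tau_0^2\,u_{mn}+(r+2)\,\tau_0^3\,w_{mn}\big],\tag{11}$$
where, with $j^2/r=0$ at $r=0$,
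$$\begin{aligned}u_{mn}={}&(m+1)Z_{m+1,n}+(n+1)Z_{m,n+1}+Z_{m+1,n+1}-(r-1)Z_{m,n}\\&+\frac{(1+j)Z_{m+1,n}+(1-j)Z_{m,n+1}-(1+j^2/r)Z_{m,n}}{r+1},\\ w_{mn}={}&2\,[(r+1)(r+2)+8mn]\,K_{m,n}.\end{aligned}\tag{12}$$

Since $t_i=\tau_i/\tau_0$ and $dt_1dt_2=d\tau_1d\tau_2/\tau_0^3$, each term of Eq. (1) is a Dirichlet integral. We arrive at our main formula,
$$\boxed{\;h(\gamma_1,\gamma_2)=\Gamma(1+\gamma_1)\Gamma(1+\gamma_2)\Gamma(2-\gamma_1-\gamma_2)\sum_{m,n\ge0}\frac{(\gamma_1)_m(\gamma_2)_n}{m!\,n!}\big[u_{mn}+(2-\gamma_1-\gamma_2)\,w_{mn}\big]\;}\tag{13}$$
where $(\gamma)_m$ is the rising factorial. The bounds of the next section justify the termwise integration.

## 3 Constraints on the coefficients

It is clear that $w_{mn}>0$. We now show that
$$0<u_{mn}\le6Z_{m,n}.\tag{14}$$

Write $[\![g]\!]=\int dy_1dy_2\,\rho\,y_1^my_2^n\,g$. Equation (12) reads
$$u_{mn}=[\![1+y_1+y_2+z^2-m\bar y_1-n\bar y_2]\!]+\frac{[\![y_1+y_2+j(y_1-y_2)-1-j^2/r]\!]}{r+1}.$$
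The two terms are at most $4Z_{m,n}$ and $2Z_{m,n}$, which gives the upper bound.

For the lower bound, symmetrising in $y_1\leftrightarrow y_2$ shows that $j[\![y_1-y_2]\!]\ge0$. As $j^2/r\le r$, the second term is at least $-Z_{m,n}$. Hence
$$u_{mn}\ge[\![y_1+y_2+z^2-(1+\tfrac15y_2)\,m\bar y_1-(1+\tfrac15y_1)\,n\bar y_2]\!].$$
The integral of $\partial_{y_1}(y_1^{m+1}\bar y_1\rho)$ over $y_1$ vanishes. For any polynomial $g(y_2)$, this means
$$[\![g\,m\bar y_1]\!]=[\![g\,(2y_1-\theta\bar y_1)]\!],\qquad\theta=\frac{2-z+3z^2}{2(1-z^2)}>0,$$
and likewise for $y_2$. Using $y_1+y_2=1+z^2-\bar y_1\bar y_2$, we obtain
$$u_{mn}\ge[\![(1+\tfrac45\theta)\,\bar y_1\bar y_2+z^2-\tfrac35z+\tfrac15]\!]>0,$$
because the quadratic in $z$ has no real root.

We also need the decay at large $r$. By symmetry, take $m\ge n$. From $\rho\le\bar y_1/(1-y_1y_2)$,
$$Z_{m,n}\le\sum_{l\ge1}\frac1{l(m+l)(m+l+1)}=O(r^{-2}\ln r).$$
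In $K_{m,n}$, let $s$ be the total Feynman weight of the nodes $z,z,1,1$. Its density is $s^3(1-s)/6$, and both $z$ and $zx$ are at most $1-s\bar z$, where $\bar z=1-z$. For $j\ge3$, we have $z^rx^{j-3}=z^{2n+3}(zx)^{j-3}$, so that
$$K_{m,n}\le\int_0^1d\bar z\,ds\,(s\bar z)^3(1-s\bar z)^r=O(r^{-4}\ln r).$$
For $0\le j\le2$, the bound $x\ge z$ gives $O(r^{-4})$.

Thus $u_{mn}$ and $w_{mn}$ are both $O(r^{-2}\ln r)$. The series (13) converges absolutely when the real parts of $\gamma_1$, $\gamma_2$ and $\gamma_1+\gamma_2$ are below 2.

## 4 Results at NLO and NNLO

Let $\mathcal U(\gamma)=\sum_l\mathcal U_l\gamma^l$ and $\mathcal W(\gamma)=\sum_l\mathcal W_l\gamma^l$ be the sums of $u_{mn}$ and $w_{mn}$ with weight $(\gamma)_m(\gamma)_n/(m!\,n!)$. By section 3, all $\mathcal U_l$ and $\mathcal W_l$ are positive. We write
$$\mathcal U+(2-2\gamma)\mathcal W=h_0+2h_1\gamma+h_2\gamma^2+\dots$$
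The sums of Appendix B give
$$h_0=\frac{5\pi^2}3-16=0.44934\ldots,\qquad h_1=\frac{25}2\zeta_3-\frac{697}{144}\pi^2+30\ln2+\frac{73}6=0.21516\ldots\tag{15}$$
As a check, $h_0$ equals $\int(d\hat s/\hat s)\,\hat\sigma_{\rm Born}/\sigma_0$ computed from [14].

We shall need two inequalities:
$$2h_1<h_0,\qquad\mathcal U_2\ge u_{11}=\frac{29\pi^2}{12}-\frac{214}9=0.0737\ldots>2\mathcal W_1=0.0315\ldots\tag{16}$$
The second implies $h_2=\mathcal U_2-2\mathcal W_1+2\mathcal W_2>0.04$.

Since $\ln[\Gamma(1+\gamma)^2\Gamma(2-2\gamma)]=-2\gamma+(3\zeta_2-2)\gamma^2+\dots$, Eq. (2) gives the leading terms at $\hat s\gg M^2$:
$$\hat\sigma_{gg}=\sigma_0h_0\Big[2\bar\alpha\,(A+L)+\bar\alpha^2\big(2(A+L)^2+B\big)\ln\frac{\hat s}{M^2}+\dots\Big],\tag{17}$$
$$A=\frac{h_1}{h_0}-1=-0.52115\ldots,\qquad B=3\zeta_2-2-2(1+A)^2+\frac{h_2}{h_0}>2.5 .$$
The NLO limit of the $qg$ channel is $C_F/(2C_A)$ times that of $gg$.

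Both NLO limits are negative precisely when $\mu_F$ exceeds
$$\hat\mu_F=Me^{A/2}=0.7706\ldots M.\tag{18}$$
This is the scale defined in [3], evaluated for the present process. The default choice $\mu_F=M$ of [1] lies above it. A flat gluon density enhances this negative tail by $\ln s$ relative to the Born term, as it does for $\eta_c$ [3].

The constant $A$ involves only one off-shell gluon. It can therefore also be extracted from the photoproduction limit of [6] by lifting the elasticity cut. The constant $B$ and all higher terms require the two-gluon function (13).

Because $B>0$, **the leading NNLO term of the $gg$ channel is positive for every $\mu_F$**. At this accuracy, it confirms the sign reversal between NLO and NNLO envisaged in [1].

## 5 Energy dependence of the resummed cross section

For a series $\Omega=\sum_l\Omega^{(l)}\gamma^l$, define
$$\mathcal B[\Omega](X)=\sum_{l\ge1}\Omega^{(l)}\frac{X^{l-1}}{(l-1)!},\qquad X=\bar\alpha\ln\frac{\hat s}{M^2}\ge0 .$$
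The DLA sum of the terms $\alpha_s^{3+l}\ln^{l-1}(\hat s/M^2)$ is then $\hat\sigma^{\rm DLA}_{gg}=\sigma_0\bar\alpha\,\mathcal B[\Omega_2]$.

With $\beta(y)=\sum_{l\ge0}y^l/[l!\,(l+1)!]$, one has
$$\mathcal B[e^{\gamma\ell}]=\ell\,\beta(X\ell),\qquad\mathcal B[\gamma^2e^{\gamma\ell}]=X\beta(X\ell).\tag{19}$$
For $y\ge0$, $\beta\ge1$. For $y<0$, $\beta=J_1(2\sqrt{-y})/\sqrt{-y}$, which lies between $-0.133$ and $1$. In particular, $\ell\,\beta(X\ell)\ge\ell$ for every real $\ell$.

### 5.1 Behaviour at all energies

We prove that, **for $\mu_F\le\hat\mu_F$ and all $\hat s\ge M^2$,**
$$\hat\sigma_{gg}^{{\rm LL},\,Q_0}\ \ge\ \hat\sigma_{gg}^{\rm DLA}\ \ge\ 2\sigma_0h_0\bar\alpha\,(A+L)\ \ge\ 0 .\tag{20}$$
The condition is sharp. For $\mu_F>\hat\mu_F$, both series are negative at small $X$ by Eq. (17).

For $p=2,3$, let
$$\mathcal G_p=e^{2\gamma L}\,\Gamma(1+\gamma)^2\,\Gamma(p-2\gamma)/\Gamma(p).$$
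This is the mean of $e^{\gamma\ell}$, with $\ell=\ln(t_1t_2)+2L$, for the probability density $p(p+1)(1+t_1+t_2)^{-p-2}$. We split Eq. (13) as
$$\Omega_2=(h_0+2h_1\gamma)\,\mathcal G_2+\gamma^2\mathcal G_2\big[(\mathcal U_2-2\mathcal W_1)+\mathcal U_3\gamma+\dots\big]+2\gamma^2\mathcal G_3\big[\mathcal W_2+\mathcal W_3\gamma+\dots\big].\tag{21}$$

The first term equals $(h_0-2h_1)\mathcal G_2+2h_1(1+\gamma)\mathcal G_2$, and both weights are positive by Eq. (16). Moreover, $(1+\gamma)\mathcal G_2$ is the mean of $e^{\gamma\ell}$ for the density $24\,t_1(1+t_1+t_2)^{-5}$. The first term is therefore an integral of $e^{\gamma\ell}$ over a positive measure. By Eq. (19), its transform is at least the first moment of that measure, which is $2h_0(A+L)$.

For the other two terms, note that $2L\ge-2A>1.04$. Hence $\ell>0$ whenever $t_1t_2\ge0.36$. This region contains the three quadrants with corners $(0.3,1.2)$, $(0.6,0.6)$ and $(1.2,0.3)$. Their union has probability
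$$2.2^{-p}+2\,(2.5^{-p}-2.8^{-p})>0.13\qquad(p=2,3).$$
It follows that
$$\mathcal B[\gamma^2\mathcal G_p]\ge X\,(0.13-0.133\times0.87)\ge0 .$$
Each further power of $\gamma$ integrates the transform from $0$ to $X$, which preserves its sign. The square brackets in Eq. (21) have positive coefficients, by section 3 and Eq. (16). This proves the DLA inequality.

For the full LL series, we use
$$\Omega_2(\gamma)-h_0=\int_0^\infty dX\,\mathcal B[\Omega_2]\,e^{-X/\gamma},$$
valid at small $\gamma>0$. By Eq. (3), $1/\gamma_N=N/\bar\alpha-\varepsilon$, with $\varepsilon=2\sum_l\zeta_{2l+1}\gamma_N^{2l}$. Iterating Eq. (3) shows that $\gamma_N$, and hence $\varepsilon$, has non-negative coefficients in $\bar\alpha/N$.

We now expand $e^{X\varepsilon}$. The zeroth term is the DLA. The $l$-th term is $\varepsilon^l/l!$ times the Laplace transform of $X^l\mathcal B[\Omega_2]\ge0$, so its inverse transform is non-negative. This completes the proof of Eq. (20).

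### 5.2 Behaviour at high energy for an arbitrary scale

We now prove that, **for any fixed $\mu_F$, there is a constant $c>0$ such that**
$$\hat\sigma^{\rm DLA}_{ij}\ge c\,\sigma_0\bar\alpha\,(\hat s/M^2)^{\bar\alpha},\qquad ij=gg,\ qg,\ qq,\tag{22}$$
**for all large enough $\hat s$.**

For $0<{\rm Re}\,\gamma<1$, Eq. (1) gives
$$\Omega_2=\gamma^2\int d\ell\,e^{\gamma\ell}\,\Phi(\ell),\qquad\Phi(\ell)=\int\frac{dt}t\,F(t,e^{\ell-2L}/t).$$
By Eq. (13), $\Omega_2$ is analytic for $|{\rm Re}\,\gamma|<1$. It decays exponentially in ${\rm Im}\,\gamma$ because of the factor $\Gamma(2-2\gamma)$, since $|\Gamma(1+\gamma)(\gamma)_m|\le|\gamma|\,\Gamma(m+{\rm Re}\,\gamma)$ for $m\ge1$.

We can thus move the inversion contour to ${\rm Re}\,\gamma=-\frac12$. For $\ell<0$, this gives $\Phi=\Omega_2'(0)-h_0\ell+O(e^{\ell/2})$. The first two terms reproduce $h_0+\Omega_2'(0)\gamma$. By Eq. (19),
$$\mathcal B[\Omega_2]=X\int_0^\infty d\ell\;\Phi(\ell)\,\beta(X\ell)+O(1+X).$$
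Every term of Eq. (11) is positive, so $F\ge u_{00}/(1+t_1+t_2)^2$. Hence $\Phi\ge c'e^{-\ell}$ for $\ell\ge0$, with some $c'>0$, and the integral term is at least $c'(e^X-1)$.

The quark channels also involve $\Omega_1=\gamma\int d\ell\,e^{\gamma\ell}F(e^{\ell-L},0)$. Equation (11) and the bounds of section 3 give $F(t,0)=h_0+O(t)$ at small $t$, and $O(t^{-3/2})$ at large $t$. Since $\mathcal B[\gamma e^{\gamma\ell}]=I_0(2\sqrt{X\ell})$, we find $\mathcal B[\Omega_1]=O(e^{2X/3})$. Thus $\Omega_2$ dominates each line of Eq. (2), which proves Eq. (22).

## 6 Conclusion

We have obtained all the leading high-energy logarithms of colour-singlet $J/\psi$, $\psi(2S)$ and $\Upsilon$ hadroproduction. They follow from the impact factor (13), whose coefficients are known in closed form. This provides, at LL accuracy, the resummation called for in [1].

The negative high-energy tail of the NLO partonic cross section comes from truncating this series. It appears exactly when $\mu_F>0.7706\ldots M$. In the DLA, the higher orders overcome it at large enough energy for any scale. At or below this critical scale, the resummed $gg$ series is never negative.

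These statements concern the logarithmic series at fixed coupling. For the quark channels, we have proved positivity only at large energy. A comparison with data requires a numerical matching to the full NLO cross section, along the lines of [5,6], which we have not performed. The mechanism of [15], in which two gluons come from the same side, first enters at next-to-leading-logarithmic accuracy and is not included. Neither are the colour-octet channels, whose normalisation was also questioned in [1].

## Appendix A: Gaussian averages

We have $\int d\Pi\,e^{-2k\cdot Q}=1/Q^2$, and $\lambda$ is a complex Gaussian variable with covariance $Q/Q^2$. Take $x=1$ and $\Delta=1$. Put $\eta=\kappa_1\bar\kappa_2$, $\kappa_+=\kappa_1+\kappa_2$ and $g_i=C-\tau_i+\bar\eta$. Then $\nu=C+\eta+\bar\eta$ and $|\kappa_+|^2=S+\eta+\bar\eta$.

The contractions, multiplied by $D$, are
$$\begin{gathered}\lambda_1\bar\lambda_1\to k_1^+,\quad\lambda_2\bar\lambda_2\to k_2^-,\quad\lambda_2\bar\lambda_1\to\kappa_+,\quad\chi_1\bar\lambda_1\to k_1^+\kappa_2,\quad\chi_2\bar\lambda_2\to k_2^-\bar\kappa_1,\\ \chi_1\bar\lambda_2\to g_1,\quad\chi_2\bar\lambda_1\to g_2,\quad\chi_1\bar\chi_1\to k_1^+(C-\tau_1),\quad\chi_1\bar\chi_2\to\kappa_1\kappa_2\bar\kappa_+ .\end{gathered}$$
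Let $e_1=\bar\eta+\bar\eta^2/\tau_2$ and $e_2=\eta+\eta^2/\tau_1$. Up to the factor $D^{-l-1}$, Wick's theorem gives
$$\begin{aligned}(U_1,U_1)&\to2\nu(C-\tau_1)+2|g_1|^2,\\ I&\to T(\nu+|\kappa_+|^2),\\ (U_1,U_2)&\to-(\eta+\bar\eta)(\nu+|\kappa_+|^2)+g_1\bar g_2-2e_2g_1-2e_1\bar g_2+3e_1e_2,\\ (U_1,U_3)&\to-2g_1(\nu+|\kappa_+|^2)+2\nu(\tau_2+2\eta-\bar\eta)+2g_1\frac{(\tau_2+\eta)^2}{\tau_2}+6(g_1-e_1)\frac{(\tau_1+\eta)^2}{\tau_1},\\ (U_3,U_3)&\to8(\nu^2+4\nu|\kappa_+|^2+|\kappa_+|^4)+\frac{48}T\,{\rm Re}\big[(\tau_1+\eta)^2(\tau_2+\bar\eta)^2\big].\end{aligned}$$
The table follows from $\langle\eta^a\bar\eta^b\rangle_\phi=\delta_{ab}T^a$ and the symmetry $1\leftrightarrow2$.

## Appendix B: Closed forms and sums

Let $H_x=\psi(x+1)-\psi(1)$. Vanishing denominators below are understood as limits in $m$.

We expand $(1-z^2)^{-3}$ in Eq. (10). This gives $Z_{m,n}=Y_{m,n}-Y_{m+1/2,\,n+1/2}$, where, by partial fractions,
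$$Y_{m,n}=\sum_{l\ge1}\frac{l(l+1)/2}{(l+m)(l+m+1)(l+n)(l+n+1)}=\frac1{j^2-1}\Big[\frac{r-1}2-mn\,\frac{H_m-H_n}j\Big].\tag{23}$$

For $K_{m,n}$, put $\Xi=(x-z)(x-1/z)$, $\Xi_1=(x-1)^2$ and $\delta=(1-z)^2/z$, so that $\Xi_1-\Xi=\delta\,x$. By the Hermite–Genocchi formula, $j(j^2-1)(j^2-4)\{x^{j-3}\}_6$ is the sum of the residues at $z$, $1/z$ and $1$ of
$$\frac{x^{j+2}}{\Xi^2\,\Xi_1}=\frac{x^{j+1}}{\delta\,\Xi^2}-\frac{x^j}{\delta^2}\Big(\frac1\Xi-\frac1{\Xi_1}\Big).$$
Integrating over $z$, we get
$$(j^2-4)K_{m,n}=\frac{Z_{m+1,n+1}}2-\frac{jH_{r+2}-\Sigma_m+\Sigma_n}{j(j^2-1)},\qquad\Sigma_m=(m+\tfrac32)H_{2m+2}-\tfrac14H_{m+1}-m.\tag{24}$$

For $n=0$, let $G_m=H_{m+1/2}-H_{1/2}$ and
$$a_i=\frac{H_m-H_i}{m-i},\qquad b_i=\frac{G_m-G_i}{m-i}.$$
Equations (12), (23) and (24) become
$$u_{m0}=a_0-\tfrac23a_2-\tfrac34b_0-\tfrac34b_1+\tfrac54b_2+\frac{3G_m-4H_m-2}{12(m+1)},$$
$$w_{m0}=2a_1-2a_2+\tfrac{15}8b_0-\tfrac{25}4b_1+\tfrac{35}8b_2-\frac1{3(m+1)}-\frac1{6(m+2)}.$$
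In particular, $u_{00}=\frac52-\frac54\zeta_2$ and $w_{00}=\frac{45}8\zeta_2-\frac{37}4$.

We need the following sums over $m\ge1$:

| | $i=0$ | $i=1$ | $i=2$ |
|---|---|---|---|
| $\sum a_i/m$ | $2\zeta_3$ | $\zeta_2$ | $\frac12(\zeta_2+1)$ |
| $\sum b_i/m$ | $\frac72\zeta_3-8+8\ln2$ | $3\zeta_2-\frac83-\frac43\ln2$ | $\frac32\zeta_2-\frac35-\frac{16}{15}\ln2$ |

The column $i=0$ uses the classical sums $\sum H_m/m^2=2\zeta_3$ and $\sum H_{2m}/m^2=\frac{11}4\zeta_3$. The other two follow from partial fractions, a shift of $m$ by $i$, and $\sum_{l\ge1}1/[l(l+x)]=H_x/x$. Summation by parts also gives $\sum H_m/[m(m+1)]=\zeta_2$ and $\sum G_m/[m(m+1)]=4-4\ln2$. Therefore
$$\sum_{m\ge1}\frac{u_{m0}}m=-\frac58\zeta_3-\frac{25}{24}\zeta_2-\frac{22}3\ln2+\frac{31}4,$$
$$\sum_{m\ge1}\frac{w_{m0}}m=\frac{105}{16}\zeta_3-\frac{179}{16}\zeta_2+\frac{56}3\ln2-\frac{29}{12}=\frac{\mathcal W_1}2 .$$
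Equation (15) follows from $h_0=u_{00}+2w_{00}$ and $h_1=\sum_{m\ge1}(u_{m0}+2w_{m0})/m-w_{00}$.

Finally, Eq. (23) gives $Z_{1,1}=\frac{19}2-\frac{23}4\zeta_2$, $Z_{2,1}=\frac{37}8\zeta_2-\frac{91}{12}$ and $Z_{2,2}=\frac{437}{18}-\frac{59}4\zeta_2$. These yield the value of $u_{11}=\frac{14}3Z_{2,1}+Z_{2,2}-\frac43Z_{1,1}$ used in Eq. (16).
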